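\documentclass[10pt]{amsart}
\usepackage{amsmath,amsthm,amssymb,enumitem,geometry,hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{innercustomthm}{Theorem}
\newenvironment{customthm}[1]{\renewcommand\theinnercustomthm{#1}\innercustomthm}{\endinnercustomthm}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newcommand{\op}{\mathrm{op}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\inv}{\operatorname{inv}}
\newcommand{\hh}{\mathfrak{h}}
\newcommand{\PP}{\mathcal{P}}

\title{The number and shape of triangulations of three-dimensional cyclic polytopes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary: 05A16; Secondary: 52B11, 60C05, 05E10}
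\keywords{Cyclic polytopes, triangulations, higher Stasheff--Tamari orders, maximal green sequences, limit shapes}

\begin{document}

\begin{abstract}
In 1991, Kapranov and Voevodsky asked how many triangulations a cyclic polytope has. We study dimension three, the first case beyond the Catalan numbers. We show that $C(n+3,3)$ has $(n!)^2(\lambda/\pi^2+o(1))^n$ triangulations, where $\lambda$ is a constant which we characterise as a limit. To the same precision, we count the triangulations with any given number $k\sim\alpha n^2$ of tetrahedra; the dependence on $\alpha$ is explicit. We also find the limit shape: the edges of a uniformly random triangulation have density $\sin^2\frac{\pi(y-x)}{2}/\sin^2\frac{\pi(y+x)}{2}$, and there are $(2/\pi^2+o(1))n^2$ tetrahedra. These results describe the ranks of the three-dimensional higher Stasheff--Tamari lattice and the typical equivalence class of maximal green sequences of linearly oriented $A_n$.
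\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

This paper answers three questions about triangulations of the cyclic polytope $C(m,3)$ for large $m$. The first is how fast their number grows. The second is what a typical triangulation looks like. The third is how the triangulations are distributed according to their number of tetrahedra.

The triangulations of $C(m,2)$ are counted by the Catalan numbers and form the Tamari lattice. Their analogues in higher dimensions form the \emph{higher Stasheff--Tamari orders} \cite{kv,er}, and the problem of counting them goes back to Kapranov and Voevodsky \cite[\S 5.2]{kv}; see also \cite{rr} and \cite[\S 6.1]{drs}. There are formulas when the number of vertices exceeds the dimension by at most four \cite{as}, and computer counts in other small cases \cite{jk,fr1}.

The problem also belongs to representation theory. Oppermann and Thomas identified triangulations in even dimensions with tilting modules \cite{ot}. Williams described triangulations in odd dimensions combinatorially and identified them with equivalence classes of higher maximal green sequences \cite{wil}. In dimension three these are the ordinary maximal green sequences of a linearly oriented quiver of type $A$. A new feature of odd dimensions is that the number of simplices varies. A triangulation of $C(n+3,3)$ has between $n$ and $\binom{n+1}{2}$ tetrahedra, and this number ranks the higher Stasheff--Tamari order \cite{rambau}.

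The closest earlier work is that of Froese and Renken. They showed that triangulations of $C(n+3,3)$ correspond to \emph{persistent graphs} \cite{fr1}, and that the larger class of \emph{terrain-like graphs} is counted by the median Genocchi numbers \cite{fr2}. This gives an upper bound of $(n!)^2(2/\pi^2+o(1))^n$. They left open how the persistent graphs lie in the larger class. Our first result is that the growth constant exists.

\begin{customthm}{A}[Theorem \ref{thm-main}]\label{A}
There is a constant $0<\lambda<\infty$ such that the number of triangulations of $C(n+3,3)$ is
\[(n!)^2\Bigl(\frac{\lambda}{\pi^2}+o(1)\Bigr)^n.\]
\end{customthm}

The constant $\lambda$ is defined in Section \ref{sect-lambda} as the growth rate of an explicit weighted count. We have no closed form for it; its first approximations suggest a value near $0.6$. It cancels from every statement about proportions, so our description of a typical triangulation is fully explicit. Label the vertices of $C(n+3,3)$ by $-1,0,\dots,n+1$.

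\begin{customthm}{B}[Theorem \ref{thm-main}]\label{B}
For every $\varepsilon>0$ there is $c>0$ such that, for large $n$, all but a proportion $e^{-cn}$ of the triangulations of $C(n+3,3)$ have the following property. For all intervals $I,J\subseteq[0,1]$, the number of edges $a<b$ with $a/n\in I$ and $b/n\in J$ is within $\varepsilon n^2$ of
\[n^2\iint_{(x,y)\in I\times J,\ x<y}\frac{\sin^2\bigl(\pi(y-x)/2\bigr)}{\sin^2\bigl(\pi(y+x)/2\bigr)}\,dx\,dy.\]
In particular, almost all triangulations have $(2/\pi^2+o(1))n^2$ tetrahedra.
\end{customthm}

Thus a typical triangulation uses a proportion $4/\pi^2$ of the available edges. Theorem \ref{B} is one member of a one-parameter family of limit shapes, obtained by weighting triangulations according to their size. This family gives the asymptotic size of the ranks of the higher Stasheff--Tamari order.

\begin{customthm}{C}[Theorem \ref{thm-ranks}]\label{C}
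Let $0<\alpha<1/2$. There is a unique $\omega\in[0,\pi)\cup i\mathbb{R}_{>0}$ such that
\[\alpha=\frac{\pi^2-4\omega^2-4\beta}{2\beta^2},\qquad\text{where }\beta=2\omega\cot\omega.\]
If $k/n^2\to\alpha$, then the number of triangulations of $C(n+3,3)$ with exactly $k$ tetrahedra is
\[(n!)^2\Bigl(\lambda\Bigl(\frac{\sin\omega}{2\omega}\Bigr)^2e^{-2\alpha\beta}+o(1)\Bigr)^n.\]
\end{customthm}

The correspondence of \cite{wil} turns these theorems into statements about maximal green sequences. Two such sequences are \emph{equivalent} if the same indecomposable summands occur in them.

\begin{customthm}{D}[Corollary \ref{cor-green}]\label{D}
Linearly oriented $A_n$ has $(n!)^2(\lambda/\pi^2+o(1))^n$ equivalence classes of maximal green sequences. Almost all classes have length $(2/\pi^2+o(1))n^2$, and the number of classes of length $k\sim\alpha n^2$ is given by Theorem \ref{C}.
\end{customthm}

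The proofs separate two scales. Terrain-like graphs are encoded by \emph{Dellac configurations}, which are permutations with restricted positions. The encoding is a form of the bijection of \cite{fr2}, and we interpret it as visibility for a family of lattice paths. The large-scale behaviour of Dellac configurations can be computed exactly. For this we use the expansion over Motzkin paths from \cite{feigin}; for related limit shapes of permutations see \cite{starr,gk}. The main difficulty is to pass from all Dellac configurations to those that give triangulations. We show that, to exponential order, this costs a factor $\lambda/2$ per vertex, whatever the weighting. The upper bound finds a scale at which the configuration is locally homogeneous and then counts Lehmer codes. The lower bound is a direct construction, whose pattern of rays resembles the non-ambiguous trees of \cite{abbs}.

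The paper is organised as follows. Section \ref{sect-back} contains background and notation. In Section \ref{sect-lambda} we define $\lambda$, and in Section \ref{sect-lower} we prove the lower bound. Section \ref{sect-dellac} treats Dellac configurations, and Section \ref{sect-upper} proves the upper bound. We deduce the main theorems in Section \ref{sect-main} and record some values in Section \ref{sect-comp}.

\section{Background}\label{sect-back}

For vertices $a\leqslant b$ of a graph we write $[a,b]$ for the set of integers from $a$ to $b$. An edge is written $(a,b)$ with $a<b$, and $|G|$ is the number of edges of $G$. We write $G^{\op}$ for $G$ with its vertex order reversed.

\subsection{Cyclic polytopes and persistent graphs}

The \emph{cyclic polytope} $C(m,3)$ is the convex hull of $m$ points on the curve $(t,t^2,t^3)$. A \emph{triangulation} is a subdivision into tetrahedra with no new vertices.

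We call a graph on $[0,n]$ \emph{terrain-like} if it contains the path $0,1,\dots,n$ and has the first property below. It is \emph{persistent} if it has the second as well.
\begin{itemize}
\item \emph{X-property}: if $a<b<c<d$ and $(a,c)$, $(b,d)$ are edges, then $(a,d)$ is an edge.
\item \emph{Bar property}: if $(a,b)$ is an edge with $b-a\geqslant2$, then $a$ and $b$ have a common neighbour between them.
\end{itemize}
Let $\PP_n$ be the set of persistent graphs on $[0,n]$. The subgraph of a persistent graph induced on an interval is persistent. The following bijection is also the three-dimensional case of \cite[Theorem C]{wil}.

\begin{theorem}[{\cite[Section 2]{fr1}}]\label{thm-fr}
Restricting the $1$-skeleton to $[0,n]$ is a bijection from the triangulations of $C(n+3,3)$ to $\PP_n$. The number of tetrahedra of a triangulation is the number of edges of its graph.
\end{theorem}

\subsection{Parameters}\label{sect-param}

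Fix $\beta\in\mathbb{R}$. The \emph{weight} of $G\in\PP_n$ is $e^{\beta|G|/n}$. There is a unique $\omega\in[0,\pi)\cup i\mathbb{R}_{>0}$ with $\beta=2\omega\cot\omega$. Put
\[\kappa=\cos\omega,\qquad E=\frac{\sin\omega}{2\omega},\qquad\Lambda=\frac{\pi^2}{4}-\omega^2,\qquad\alpha=\frac{2\Lambda}{\beta^2}-\frac2\beta,\qquad F=2\log E-\alpha\beta,\]
so that $\kappa>-1$ and $\beta=\kappa/E$. Removable singularities are filled in by continuity. For $0<x<y<1$ define
\[t(x)=\frac{\sin\omega x}{\sin\omega(1-x)},\qquad u=\log t,\qquad p(x,y)=\frac{t(y)-t(x)}{t(y)+t(x)}=\tanh\frac{u(y)-u(x)}{2}.\]
We set $p(0,y)=p(x,1)=1$. When $\beta=0$ we have
\begin{equation}\label{eq-zero}
\omega=\frac\pi2,\qquad e^F=\frac1{\pi^2},\qquad\alpha=\frac2{\pi^2},\qquad p(x,y)=\frac{\sin(\pi(y-x)/2)}{\sin(\pi(y+x)/2)}.
\end{equation}

The function $u\colon(0,1)\to\mathbb{R}$ is an increasing bijection with $u(1-x)=-u(x)$ and
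\begin{equation}\label{eq-ode}
Eu'=\cosh u+\kappa.
\end{equation}
It follows that $u=\log\frac{x}{1-x}+O(1)$, that $u'\asymp\frac1{x(1-x)}$, and that $u''=O(u'^2)$, locally uniformly in $\beta$. We also obtain
\begin{equation}\label{eq-int}
\int_{\mathbb{R}}\frac{du}{\cosh u+\kappa}=\frac1E,\qquad\int_{\mathbb{R}}\log\Bigl(1+\frac{\kappa}{\cosh u}\Bigr)du=\Lambda,
\end{equation}
the second by integrating the first with respect to $\kappa$. Differentiating $F=2+2\log E-2\Lambda/\beta$ gives $dF/d\beta=\alpha$.

\begin{lemma}\label{lem-int}
Let $g=\partial p/\partial y$. Then, integrating over $0<x<y<1$,
\[\iint p^2=\alpha\qquad\text{and}\qquad2+2\iint g\log\frac pg=F-\alpha\beta.\]
\end{lemma}
\begin{proof}
Put $\rho=1/u'=E/(\cosh u+\kappa)$, so that $g=(1-p^2)/2\rho(y)$. In the variables $u(x),u(y)$ the integrals converge absolutely and are analytic in $\kappa$. We may therefore assume that $0<|\kappa|<1$.

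Extend $p$ to the unit square by the same formula, and let $\Phi(y)=\int_0^1p(x,y)\,dx$. As a function of $x$, $p$ is the ratio of $t(y)\sin\omega(1-x)-\sin\omega x$ to $t(y)\sin\omega(1-x)+\sin\omega x$. Writing the numerator as a combination of the denominator and its derivative gives
\[\Phi=\frac{\sinh u-2Eu}{\cosh u-\kappa},\qquad u=u(y).\]
Using $g\,dy=dp$ and the symmetry $x\mapsto1-x$, we find
\[\iint p^2=\frac12-\int\rho\,d\Phi,\qquad2+2\iint g\log\frac pg=4-2\log2+\int\log\rho\,d\Phi.\]
Now set
\[A=\int_{\mathbb{R}}\frac{\kappa^2-1-2Eu\sinh u}{\cosh^2u-\kappa^2}\,du,\qquad B=\int_{\mathbb{R}}\Bigl(\frac{(\sinh u-2Eu)\sinh u}{(\cosh u+\kappa)^2}-1\Bigr)du.\]
Integration by parts gives $\int\log\rho\,d\Phi=2\log2E+A$ and $\int\rho\,d\Phi=(A-B)/2\beta$. Applying \eqref{eq-int} to $\pm\kappa$ gives
\[\int_{\mathbb{R}}\frac{du}{\cosh^2u-\kappa^2}=\frac{\pi-2\omega}{\kappa\sin\omega},\qquad\int_{\mathbb{R}}\frac{u\sinh u\,du}{\cosh^2u-\kappa^2}=\frac{\pi(\pi-2\omega)}{2\kappa},\]
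so $A=-4\Lambda/\beta$. Finally, $B=-2-\int\frac{2E+\kappa}{\cosh u+\kappa}\,du=-4-\beta$ by parts. Both formulas follow.
\end{proof}

\section{Admissible orders and the constant \texorpdfstring{$\lambda$}{lambda}}\label{sect-lambda}

In this section we describe the orders in which the vertices of an interval can acquire neighbours to its right. Let $H\in\PP_L$, and for $a<L$ let $c(a)$ be the largest neighbour of $a$ in $H$. The X-property gives
\begin{equation}\label{eq-lam}
a<x<c(a)\implies c(x)\leqslant c(a).
\end{equation}

\begin{definition}
A linear order on $[0,L-1]$ is \emph{admissible} for $H$ if
\begin{enumerate}[label=(A\arabic*)]
\item $a$ precedes $x$ whenever $a<x<c(a)$, and
\item $c(a)$ precedes $a$ whenever $c(a)<L$.
\end{enumerate}
Let $\ad(H)$ be the number of admissible orders. We call $H$ \emph{indecomposable} if $(0,L)$ is an edge. Set
\[z_L=\sum_{H\in\PP_L}\ad(H)\ad(H^{\op}),\]
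and let $y_L$ be the same sum over indecomposable $H$.
\end{definition}

Ordering by decreasing $c(a)$, and then by increasing $a$, is admissible by \eqref{eq-lam}. If $H$ is indecomposable, then $0$ comes first in every admissible order, so we regard these as orders on $[1,L-1]$.

\begin{lemma}\label{lem-tau}
Let $G\in\PP_n$, and compute $c$ in the subgraph induced on $[s,e]$. For $s\leqslant a<e$, let $\tau(a)$ be the least neighbour of $a$ greater than $e$, or $\infty$ if there is none. If \textup{(A1)} or \textup{(A2)} requires $a$ to precede $x$, then $\tau(a)\leqslant\tau(x)$.
\end{lemma}
\begin{proof}
For (A1) this is the X-property. For (A2), let $v=c(a)<e$ and $\tau(a)<\infty$. Take a shortest edge $(x,y)$ with $a\leqslant x<v$ and $e<y\leqslant\tau(a)$. The bar property gives a common neighbour $x'$ between $x$ and $y$. By minimality $v\leqslant x'\leqslant e$, and by \eqref{eq-lam} $x'\leqslant c(x)\leqslant v$. So $x'=v$ and $\tau(v)\leqslant y\leqslant\tau(a)$.
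\end{proof}

\begin{lemma}\label{lem-add}
Every $H\in\PP_L$ extends to a graph in $\PP_{L+1}$ in which the new vertex has any prescribed degree from $1$ to $L+1$.
\end{lemma}
\begin{proof}
Join $L+1$ to $L$ and to an initial segment of an admissible order. Then (A1) gives the X-property and (A2) gives the bar property.
\end{proof}

\begin{proposition}\label{prop-lambda}
The limit $\lambda=\lim_{L\to\infty}(y_L/(L!)^2)^{1/L}$ exists in $(0,\infty]$. If it is finite, then $z_L\leqslant(L!)^2(\lambda+o(1))^L$.
\end{proposition}
\begin{proof}
Put $Y_L=y_L/((L-1)!)^2$. Concatenate indecomposable graphs on $[0,i]$ and $[i,L]$ and add the edge $(0,L)$. The result is persistent. Putting $i$ first and shuffling admissible orders of the two pieces gives an admissible order. Hence $Y_L\geqslant Y_iY_{L-i}/(L-1)^2$. So $-\log Y_L$ is subadditive up to an error $2\log L$. As this error is increasing and $\sum(\log L)/L^2<\infty$, the de Bruijn--Erd\H{o}s form of Fekete's lemma \cite{dbe} shows that $-(\log Y_L)/L$ converges in $[-\infty,\infty)$.

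Now let $H\in\PP_L$ be arbitrary, and put $x_0=0$ and $x_{i+1}=c(x_i)$, ending at $x_j=L$. By the X-property and induction, no edge passes over any $x_i$. So $H$ is a concatenation of $j$ indecomposable graphs. An admissible order restricts to an admissible order on the interior of each piece, and it orders $x_0,\dots,x_{j-1}$ decreasingly. These conditions concern disjoint sets, so they are independent for a uniformly random order. Given $\mu>\lambda$, choose $C$ with $Y_i\leqslant C\mu^i$ for all $i$. Then
\[\frac{z_L}{(L!)^2}\leqslant\mu^L\sum_{j\geqslant1}\binom{L-1}{j-1}\frac{C^j}{(j!)^2}\leqslant\mu^Le^{2\sqrt{CL}}.\qedhere\]
\end{proof}

\section{The lower bound}\label{sect-lower}

\begin{proposition}\label{prop-lower}
There are at least $(n!)^2(\lambda e^{F-\alpha\beta}-o(1))^n$ graphs in $\PP_n$ with $\alpha n^2+O(n^{7/4})$ edges, locally uniformly in $\beta$. If $\lambda=\infty$, this holds with any constant in place of $\lambda$.
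\end{proposition}

\subsection{The construction}

Let $K=\lfloor n^{1/4}\rfloor$ and $L=\lfloor n/(K+1)\rfloor$. We construct graphs on $[0,(K+1)L]$ and extend them to $[0,n]$ by a path with at most $K$ edges. For $0\leqslant i\leqslant K$, \emph{block} $i$ is $[iL,(i+1)L]$. Multiples of $L$ are \emph{separators}, and the other vertices are \emph{inner}. For $i<j$ put
\[P_{ij}=\lfloor(L-1)\,p(i/K,j/K)\rfloor,\qquad P_{ii}=0.\]
These numbers increase with $j$ and decrease with $i$, and $P_{iK}=P_{0j}=L-1$ for $i<K$ and $j>0$. Call $(i,j)$ \emph{central} if $i$, $j-i$ and $K-j$ are all at least $\sqrt K$.

On each block choose an indecomposable persistent graph $H_i$, an admissible order for $H_i$, and an admissible order for $H_i^{\op}$. There are $y_L^{K+1}$ such choices. Let $A_{ij}$ be the first $P_{ij}$ inner vertices of block $i$ in its first order. Let $A'_{ij}$ be the first $P_{ij}$ inner vertices of block $j$ in its second order. We define functions $\tau$ and $\sigma$ on the vertices.
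\begin{itemize}
\item If $(i,j)$ is central, choose $\tau$ on $A_{ij}\setminus A_{i,j-1}$ to be an injection into $A'_{i+1,j}$ which increases along the first order. Otherwise put $\tau=(j+1)L$ on this set.
\item If $(i,j)$ is central, choose $\sigma$ on $A'_{ij}\setminus A'_{i+1,j}$ to be an injection into $A_{i,j-1}$ which decreases along the second order. Otherwise put $\sigma=iL$ on this set.
\item On inner vertices put $\tau=\infty$ in block $K$ and $\sigma=-\infty$ in block $0$. On separators put $\tau(a)=\sigma(a)=a$.
\end{itemize}
Within a block, $\tau$ weakly increases along the first order and $\sigma$ weakly decreases along the second. If $a$ is an inner vertex of the block $[s,e]$, then, whenever the values are finite,
\begin{equation}\label{eq-ray}
\sigma(a)<s,\qquad\tau(a)>e,\qquad\tau(\sigma(a))\leqslant s,\qquad\sigma(\tau(a))\geqslant e.
\end{equation}
Call a pair $a<b$ \emph{long} if it lies in no single block. Let $G$ consist of the graphs $H_i$ and the long pairs $(a,b)$ with $\tau(a)\leqslant b$ and $\sigma(b)\geqslant a$.

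\begin{lemma}
The graph $G$ is persistent.
\end{lemma}
\begin{proof}
Let $a<b<c<d$ with $(a,c)$ and $(b,d)$ edges. If neither is long, they lie in the same $H_i$. If both are long, then $\tau(a)\leqslant c<d$ and $\sigma(d)\geqslant b>a$. If only $(b,d)$ is long, then $\sigma(d)>a$, and $\tau(a)\leqslant\tau(b)\leqslant d$ by (A1). The last case is symmetric. So the X-property holds.

It remains to check the bar property for a long edge $(a,b)$. Any two separators are adjacent, so we may assume by symmetry that $a$ is an inner vertex of a block $[s,e]$. Let $v=c(a)$, computed in this block.

Suppose that $\sigma(b)\geqslant v$. We have $\tau(v)\leqslant b$, by (A2) if $v<e$ and trivially if $v=e$. So $(v,b)$ is an edge if it is long. If it is not long, then $v=e$, and $b$ is the next separator by \eqref{eq-ray}. In both cases $v$ is a common neighbour.

Suppose instead that $a\leqslant\sigma(b)<v$. Then $b$ is an inner vertex of a block $[s',e']$, and $\tau(a)\leqslant\tau(\sigma(b))\leqslant s'$ by (A1) and \eqref{eq-ray}. The mirror image of the previous paragraph now applies, and the least neighbour of $b$ in its block is adjacent to $a$.
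\end{proof}

\subsection{Counting}

\begin{proof}[Proof of Proposition \ref{prop-lower}]
The number of edges between inner vertices of blocks $i<j$ lies between $P_{i,j-1}P_{i+1,j}$ and $P_{ij}^2$. Since $p$ is bounded and monotone in each variable, Lemma \ref{lem-int} gives $|G|=\alpha n^2+O(n^2/K)$.

Call an inner vertex \emph{exceptional} if its value of $\tau$ or $\sigma$ was not assigned by a central pair. Suppose that $K^{-1/4}\leqslant x\leqslant1-K^{-1/4}$. The estimates after \eqref{eq-ode} show that $p(x,x+2K^{-1/2})$ and $1-p(x,1-2K^{-1/2})$ are $O(K^{-1/4})$. So there are $O(nK^{-1/4})$ exceptional vertices.

By \eqref{eq-ray}, $\tau(a)$ is the least neighbour of an inner vertex $a$ beyond its block, and similarly for $\sigma$. Hence $G$ determines $\tau$, $\sigma$ and the $H_i$. It determines the orders up to the positions of the exceptional vertices. Each graph therefore arises from at most $L^{O(nK^{-1/4})}=e^{o(n)}$ choices.

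For central $(i,j)$ there are $\binom{P_{i+1,j}}{m_{ij}}$ choices for $\tau$, where $m_{ij}=P_{ij}-P_{i,j-1}$. Consider points $(x,y)$ within $O(1/K)$ of $(i/K,j/K)$. There $u'(x)$ and $u'(y)$ are $O(\sqrt K)$, and $u(y)-u(x)$ is at least a constant multiple of $K^{-1/2}\max(u'(x),u'(y))$. Hence the partial derivatives of $\log p$ and $\log g$ are $O(\sqrt K)$, and in particular $g/p=O(\sqrt K)$. Also $g=u'(y)(1-p^2)/2$ is at least a constant multiple of $1/K$. As $L\sim K^3$, we obtain, uniformly over central pairs,
\[m_{ij}\sim Lg/K\to\infty,\qquad P_{i+1,j}\sim Lp,\qquad m_{ij}/P_{i+1,j}\to0.\]
In particular the required injections exist, and Stirling's formula gives
\[\log\binom{P_{i+1,j}}{m_{ij}}=m_{ij}\Bigl(1+\log K+\log\frac pg+o(1)\Bigr).\]
The sum of $m_{ij}$ over central pairs is $n-O(nK^{-1/4})$. So the logarithm of the number of choices for $\tau$ is
\[n+n\log K+n\iint g\log\frac pg+o(n).\]
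By symmetry the same holds for $\sigma$. Finally, $(K+1)\log y_L=2n\log L-2n+n\log\lambda+o(n)$. Adding these, the logarithm of the number of graphs is at least
\[\log(n!)^2+n\Bigl(\log\lambda+2+2\iint g\log\frac pg\Bigr)+o(n).\]
Lemma \ref{lem-int} completes the proof.
\end{proof}

\section{Dellac configurations}\label{sect-dellac}

\subsection{Labellings and visibility}

A \emph{labelling} of length $n$ is a sequence $w=(w_1,\dots,w_n)$ of disjoint two-element sets of numbers, called \emph{labels}. We attach $w_i$ to the \emph{step} from $i-1$ to $i$. The \emph{labels of $[a,b]$} are the elements of $w_{a+1}\cup\dots\cup w_b$. A labelling is \emph{standard} if its labels are $1,\dots,2n$. It is a \emph{Dellac configuration} if, in addition, $w_i\subseteq[i,i+n]$ for all $i$. An \emph{inversion} is a pair of labels of which the larger is in a strictly earlier step.

For a number $\theta$ which is not a label, define the \emph{height}
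\[h_\theta(x)=\sum_{i\leqslant x}\bigl(\#\{z\in w_i\mid z>\theta\}-1\bigr).\]
This is a path with steps $-1,0,1$. As $\theta$ increases past a label of $[a,b]$, the difference $h_\theta(b)-h_\theta(a)$ drops by one. Let $G(w)$ be the graph on $[0,n]$ in which $(a,b)$ is an edge if, for some $\theta$,
\[h_\theta(a)=h_\theta(b)>h_\theta(x)\qquad\text{for all }a<x<b.\]
We call such a $\theta$ a \emph{witness}. For $a<b$, define labels $r(a,b)$ and $\ell(a,b)$ by
\begin{align*}
\theta<r(a,b)&\iff h_\theta(x)\geqslant h_\theta(a)\text{ for some }x\in[a+1,b],\\
\theta<\ell(a,b)&\iff h_\theta(b)>h_\theta(x)\text{ for all }x\in[a,b-1].
\end{align*}
Thus $w_{a+1}$ consists of $\ell(a,a+1)<r(a,a+1)$. Let $w^{\op}$ be obtained by reversing the order of the steps and the order of the labels. This exchanges the roles of $r$ and $\ell$, and $G(w^{\op})=G(w)^{\op}$.

\begin{lemma}\label{lem-comp}
Let $w$ be a labelling.
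\begin{enumerate}
\item If $b-a\geqslant2$, then $\ell(a,b)$ is the smaller and $r(a,b)$ is the larger of $r(a,b-1)$ and $\ell(a+1,b)$. The pair $(a,b)$ is an edge if and only if $r(a,b-1)<\ell(a+1,b)$, and then the witnesses are the numbers between these.
\item The labels of $[s,e]$ are the $\ell(s,b)$ for $s<b\leqslant e$ and the $r(a,e)$ for $s\leqslant a<e$. These values and the subgraph on $[s,e]$ determine $w_{s+1},\dots,w_e$.
\item If $a<x<b$ and $(a,b)$ is an edge, then $r(a,b)<r(x,b)$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $m=\max_{a<x<b}h_\theta(x)$. Then $\theta<r(a,b-1)$ means that $h_\theta(a)\leqslant m$, and $\theta<\ell(a+1,b)$ means that $h_\theta(b)>m$. Both $h_\theta(a)$ and $h_\theta(b)$ are at most $m+1$. So $\theta<r(a,b)$ if and only if at least one of the two conditions holds, and $\theta<\ell(a,b)$ if and only if both hold. Moreover, $\theta$ is a witness if and only if just the second holds. This proves (1).

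By (1), each pair $(a,b)$ permutes two labels, in a way that depends only on whether it is an edge. This gives (2). For (3), we have $r(a,b)=\ell(a+1,b)\leqslant\ell(x,b)<r(x,b)$.
\end{proof}

The next lemma is the part of the bijection of \cite{fr2} that we need. We prove it in our notation.

\begin{lemma}\label{lem-wires}
For every terrain-like graph $G$ on $[0,n]$ there is a unique standard labelling $w=w(G)$ with $G(w)=G$, $\ell(0,b)=b$ and $r(a,n)=n+a+1$ for all $a,b$. It is a Dellac configuration, and $|G|=\binom{n+1}{2}-\inv(w)$.
\end{lemma}
\begin{proof}
Uniqueness follows from Lemma \ref{lem-comp}(2). Place a cell at the point $(a+b,b-a)$ for each pair $a<b$. Two wires leave the cell $(a,b)$: a left wire towards $(a-1,b)$ and a right wire towards $(a,b+1)$. Wires start at the cells $(a,a+1)$. At any other cell, the two incoming wires touch if $(a,b)$ is an edge and cross if it is not. Label the wire which exits left from $(0,b)$ by $b$, and the wire which exits right from $(a,n)$ by $n+a+1$. Let $w_i$ consist of the labels of the wires starting at $(i-1,i)$. Clearly $w_i\subseteq[i,i+n]$.

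Suppose that two wires cross at $(a,b)$. Let $c$ be the largest neighbour of $a$ below $b$, and let $d$ be the least neighbour of $b$ above $a$. By the X-property, $c\leqslant d$. One wire has so far visited only cells within $[a,c]$ and cells $(a,x)$ with $x<b$. The other has visited only cells within $[d,b]$ and cells $(x,b)$ with $x>a$. So the two wires have not met before.

Hence the wires leaving any cell never cross afterwards, and by planarity the left one has the smaller label. By Lemma \ref{lem-comp}(1) and induction, their labels are $\ell(a,b)$ and $r(a,b)$, and $G(w)=G$. Two wires cross at most once, and they do so exactly when their labels form an inversion. So non-edges correspond to inversions.
\end{proof}

In particular $\#\PP_n\leqslant(2n)!$, so Proposition \ref{prop-lower} shows that $\lambda$ is finite. Note also that $w(G^{\op})=w(G)^{\op}$.

\begin{example}
Let $G$ be the path on $[0,3]$ together with the edge $(0,2)$. Then $w(G)=(\{1,2\},\{4,5\},\{3,6\})$. The path $h_{7/2}$ has heights $0,-1,0,0$ and witnesses the edge $(0,2)$. The two inversions correspond to the non-edges $(1,3)$ and $(0,3)$.
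\end{example}

\subsection{The limit shape}

Give a standard labelling of length $n$ the \emph{weight} $\exp\bigl(\frac\beta n(\binom{n+1}{2}-\inv w)\bigr)$, so that $G$ and $w(G)$ have the same weight. Let $\varphi(s)=(e^{\beta s}-1)/\beta$. For $0<x\leqslant z<1$, define $D(x)$ and $\hh(x,z)$ by
\begin{equation}\label{eq-shape}
\varphi(D(x))=\frac{E}{\cosh u(x)},\qquad\varphi(\hh(x,z))=\frac{t(x)/t(z)-1}{u'(x)}.
\end{equation}
Since $\varphi'=1+\beta\varphi$, equation \eqref{eq-ode} gives
\begin{equation}\label{eq-D}
D'=-\tanh u,\qquad\varphi'(D)/\varphi(D)=u'.
\end{equation}
The function $\hh$ extends continuously to $0\leqslant x\leqslant z\leqslant1$, with $\hh(x,1)=-D(x)$. Call a standard labelling $w$ \emph{$\delta$-typical} if both $w$ and $w^{\op}$ satisfy
\[\bigl|h_{j+1/2}(a)-n\,\hh(a/n,j/n)\bigr|\leqslant\delta n\qquad\text{for all }0\leqslant a\leqslant j\leqslant n.\]

\begin{proposition}\label{prop-dellac}
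The Dellac configurations of length $n$ have total weight at most $(n!)^2(2e^F+o(1))^n$. For each $\delta>0$ there is $c(\delta)>0$ such that those which are not $\delta$-typical have total weight at most $(n!)^2(2e^{F-c(\delta)}+o(1))^n$.
\end{proposition}
\begin{proof}
We begin with the expansion over Motzkin paths, as in \cite{feigin}. Call the labels $1,\dots,n$ \emph{low} and the others \emph{high}. Let $m_i$ be the number of low labels in $w_i$, and let $k_i=\sum_{j\leqslant i}(m_j-1)$. Then $k_i\geqslant0$ and $k_0=k_n=0$. Put $q=e^{-\beta/n}$ and $[k]_q=1+q+\dots+q^{k-1}$.

Fix the path $k$, and give step $i$ a row of $m_i$ slots for low labels. Insert the labels $1,\dots,n$ in turn. Label $j$ must go into one of the $k_j+1$ empty slots in the first $j$ steps. Each empty slot to its left creates an inversion. So the low labels contribute $\prod_j[k_j+1]_q$, divided by $1+q$ for each step with two low slots. The high labels are symmetric. The number of inversions between low and high labels is
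\[\sum_im_i(i-1-k_{i-1})=\frac{n^2}{2}-2\sum_ik_i+O(n).\]
Now $[k+1]_q=(1+O(1/n))\,nq^k\varphi((k+1)/n)$. Hence the total weight of the configurations with path $k$ is
\[e^{O(1)}\,2^nn^{2n}\,\mathbb{P}(k)\prod_{i=1}^n\varphi\Bigl(\frac{k_i+1}{n}\Bigr)^2,\]
where $\mathbb{P}$ is the law of the walk with steps $-1,0,1$ of probabilities $\frac14,\frac12,\frac14$.

By Mogulskii's theorem \cite[Theorem 5.1.2]{dz}, the rescaled walk satisfies a large deviation principle in the uniform norm. Its rate is $\int I(f')$, where $I(v)=(1+v)\log(1+v)+(1-v)\log(1-v)$. Let $\mathcal{K}$ be the compact set of $1$-Lipschitz functions $f\geqslant0$ on $[0,1]$ vanishing at both ends, and put
\[\Psi(f)=\int_0^1\bigl(2\log\varphi(f)-I(f')\bigr)dx.\]
For closed $\mathcal{C}\subseteq\mathcal{K}$, the configurations whose rescaled path lies in $\mathcal{C}$ have total weight at most $2^nn^{2n}\exp(n\max_{\mathcal{C}}\Psi+o(n))$. To see this, bound $\varphi((k_i+1)/n)$ by $\varphi(k_i/n+\varepsilon)$, apply Varadhan's upper bound \cite[Lemma 4.3.6]{dz}, and let $\varepsilon\to0$ using compactness and upper semicontinuity.

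The functional $\Psi$ is strictly concave. By \eqref{eq-D} we have $I'(D')=-2u$, and $D$ satisfies the Euler--Lagrange equation $2\varphi'(D)/\varphi(D)+(I'(D'))'=0$. The boundary terms vanish, since $u\cdot(f-D)\to0$ at both ends for $f\in\mathcal{K}$. So $D$ is the unique maximiser. As $I(D')=2u\tanh u-2\log\cosh u$, integration by parts and \eqref{eq-int} give
\[\Psi(D)=2\log E-2\int_{\mathbb{R}}D\,du=2\log E-\frac{2\Lambda}{\beta}=F-2.\]
This proves the first assertion. It also shows that, for any $\delta'>0$, we may discard the paths with $\max_i|k_i/n-D(i/n)|>\delta'$.

Condition on one of the remaining paths. Fix $0<x<z<1$ and let $i=\lfloor xn\rfloor$. For $j\geqslant i$, let $a_j$ be the number of empty low slots in the first $i$ steps once $1,\dots,j$ are placed. Then $a_i=k_i$ and $h_{j+1/2}(i)=a_j-k_i$. The sequence $a_j$ is a Markov chain, which decreases by one with probability $[a_j]_q/[k_{j+1}+1]_q$ and otherwise stays put. On $[x,z]$ the function $D$ is bounded away from zero. So, up to an error $O(\delta'+1/n)$, the drift is the Lipschitz right-hand side of
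\[a'(s)=-\frac{1-e^{-\beta a(s)}}{1-e^{-\beta D(s)}},\qquad a(x)=D(x).\]
By the Azuma--Hoeffding and Gr\"onwall inequalities, $a_{\lfloor zn\rfloor}/n=a(z)+O(\delta')$ except with exponentially small probability.

By \eqref{eq-D}, the differential equation reads $\varphi(a)'=-\varphi(a)u'$. So $\varphi(a(z))=\varphi(D(x))\,t(x)/t(z)$. Since $\varphi(a-D)=(\varphi(a)-\varphi(D))/(1+\beta\varphi(D))$, we get $a(z)-D(x)=\hh(x,z)$. Heights are $1$-Lipschitz in both variables, so $\delta$-typicality need only be checked, with a smaller error, at finitely many points $(x,z)$. Taking $\delta'$ small, and using the symmetry $w\mapsto w^{\op}$, proves the second assertion.
\end{proof}

\begin{lemma}\label{lem-density}
For every $\varepsilon>0$ there is $\delta>0$ such that the following holds for large $n$. If $w$ is $\delta$-typical and $I,J\subseteq[0,1]$ are intervals, then the number of edges of $G(w)$ in $nI\times nJ$ is within $\varepsilon n^2$ of $n^2\iint_{I\times J,\,x<y}p^2$.
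\end{lemma}
\begin{proof}
Take a sequence of $\delta_n$-typical labellings with $n\to\infty$ and $\delta_n\to0$. Give each point $(a/n,b/n)$, for $(a,b)$ an edge, the mass $n^{-2}$. Every weak limit of these measures has density at most $1$, and it suffices to show that the density is $p^2$. By symmetry we need only consider a point with $0<x<y$ and $x+y<1$.

Write $s=1/t(z)$. By \eqref{eq-ode} and \eqref{eq-shape},
\[\varphi(\hh)=\frac{2Et(st-1)}{t^2+2\kappa t+1},\qquad\frac{\partial\hh}{\partial x}=1+\frac{2(st-1)}{(1+2\kappa s)t^2+1}.\]
So $\hh(\cdot,z)$ vanishes at $0$ and $z$, is negative in between, and takes each value at most twice. It therefore decreases strictly and then increases strictly. Put $t_1=t(x)$ and $t_2=t(y)$, so that $t_1t_2<1$. The equation $\hh(x,z)=\hh(y,z)$ has the unique solution
\[s=\frac{1-t_1t_2}{t_1+t_2+2\kappa t_1t_2},\]
and this satisfies $y<z<1$. Substituting, the slopes of $\hh(\cdot,z)$ at $x$ and $y$ are $-p(x,y)$ and $p(x,y)$. Let $x_0$ be the point where $\hh(\cdot,z)$ is least, and let $\mu=\lfloor nx_0\rfloor$.

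Choose $z^-<z<z^+$ close to $z$, and put $\theta^\pm=\lfloor nz^\pm\rfloor+\frac12$. Choose intervals $I\ni x$ and $J\ni y$ so small that $\hh(y',z^-)>\hh(x',z^-)$ and $\hh(y',z^+)<\hh(x',z^+)$ on $I\times J$. For large $n$ and $(a,b)\in nI\times nJ$, any $\theta$ with $h_\theta(a)=h_\theta(b)$ then lies between $\theta^-$ and $\theta^+$. For such a $\theta$, the pair $(a,b)$ is an edge if and only if $a\in A_\theta$ and $b\in B_\theta$, where
\[A_\theta=\{a\in nI\mid r(a,\mu)<\theta\},\qquad B_\theta=\{b\in nJ\mid\ell(\mu,b)>\theta\}.\]
So the set of edges in $nI\times nJ$ contains $A_{\theta^-}\times B_{\theta^+}$ and is contained in $A_{\theta^+}\times B_{\theta^-}$.

The set $A_\theta$ consists of the strict records of $h_\theta$ in $nI$, read leftwards from $\mu$. Each record exceeds the previous one by exactly $1$. Hence $\#A_{\theta^\pm}/n$ tends to the decrease of $\hh(\cdot,z^\pm)$ over $I$. Similarly $\#B_{\theta^\pm}/n$ tends to its increase over $J$. Letting $z^\pm\to z$ and shrinking $I$ and $J$ gives the density $p(x,y)^2$.
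\end{proof}

\section{The upper bound}\label{sect-upper}

We now show that persistence costs a factor of at most $\lambda/2+o(1)$ per step. The idea is that, on a short interval $[s,e]$, the labels $r(a,e)$ should be the larger half of the labels, arranged in an admissible order. This is not exactly true, but it is nearly true on most intervals of a suitable length.

\subsection{Good labellings}

\begin{definition}
Let $w$ be a labelling of length $L$ such that $H=G(w)$ is persistent, and write $r(a)=r(a,L)$. A vertex $v<L$ is a \emph{defect} if $v=c(a)$ and $r(a)<r(v)$ for some $a$. We call $w$ \emph{$m$-good} if both $w$ and $w^{\op}$ satisfy the following.
\begin{enumerate}[label=(G\arabic*)]
\item If $v=c(a)<L$, then there is no $x>v$ with $r(a)<r(x)<r(v)$.
\item There are at most $m$ defects.
\item At most $m$ of the labels $r(a)$ are among the $L$ smallest labels.
\end{enumerate}
\end{definition}

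\begin{proposition}\label{prop-good}
The number of $m$-good standard labellings of length $L$ is at most
\[z_L\binom{L+m}{m}^2\Bigl(\sum_{i\leqslant m}\binom Li\Bigr)^4.\]
\end{proposition}
\begin{proof}
Write $b=\sum_{i\leqslant m}\binom Li$. By Lemma \ref{lem-comp}(2), $w$ is determined by $H$, the set of labels $r(a)$, their relative order, and the relative order of the labels $\ell(0,x)$. By (G3) there are at most $b^2$ choices for the set. By symmetry, it suffices to show that for given $H$ and given set $V$ of defects there are at most $\ad(H)\binom{L+m}{m}$ relative orders of the $r(a)$.

The relative order is determined by its Lehmer code $k(a)=\#\{x>a\mid r(x)<r(a)\}$. Let $d(a)$ be the number of elements of $V$ among $c(a),c(c(a)),\dots$, and put $k'(a)=k(a)+d(a)$. Then $k'(a)\leqslant L+m-1-a$. So $k'$, followed by $m$ zeros, is the Lehmer code of a permutation $r'$ of $L+m$ letters whose last $m$ entries increase. We claim that $r'$ orders $[0,L-1]$ admissibly. There are $\ad(H)\binom{L+m}{m}$ such permutations, and $r'$ and $V$ determine $k$, so the claim completes the proof.

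Let $a<x<c(a)$. By Lemma \ref{lem-comp}, $r(a)=r(a,c(a))<r(x,c(a))\leqslant r(x)$. As this holds for every such $x$, we have $k(a)\leqslant k(x)$. By \eqref{eq-lam}, the iterates of $c$ starting at $x$ pass through $c(a)$, so $d(a)\leqslant d(x)$. Thus $k'(a)\leqslant k'(x)$. This forces $r'(a)<r'(x)$, which is (A1).

Let $v=c(a)<L$. If $r(a)>r(v)$, then $k(a)>k(v)$ and $d(a)\geqslant d(v)$. If $r(a)<r(v)$, then $k(a)\geqslant k(v)$ by (G1), and $d(a)=d(v)+1$. In both cases $k'(a)>k'(v)$. If we had $r'(a)<r'(v)$, then by (A1) $r'(a)$ would be less than $r'(x)$ for all $a<x\leqslant v$. This would give $k'(a)\leqslant k'(v)$. So $r'(v)<r'(a)$, which is (A2).
\end{proof}

The following lemma is where the bar property enters the upper bound.

\begin{lemma}\label{lem-gap}
Let $G\in\PP_n$ and $w=w(G)$, and compute $c$ in the subgraph on $[s,e]$. Suppose that $v=c(a)<e\leqslant f$, and that $v$ has no neighbour in $[e+1,f]$. Then no label $z$ of $[v,f]$ satisfies $r(a,e)<z<r(v,e)$.
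\end{lemma}
\begin{proof}
We may enlarge $f$ until $f=n$ or $(v,f+1)$ is an edge. By Lemma \ref{lem-tau}, $a$ has no neighbour in $[v+1,f]$. By the X-property, neither has any vertex between $a$ and $v$. So for $v<b\leqslant f$, Lemma \ref{lem-comp}(1) gives
\[\ell(v,b)=\ell(a,b)<r(a,b)=r(a,e).\]
Also $r(v,f)=r(v,e)$, and we claim that $r(x,f)\geqslant r(v,f)$ for $v<x<f$. If $f=n$, this follows from Lemma \ref{lem-wires}. Otherwise $r(v,f)=\ell(v,f+1)\leqslant\ell(x,f+1)\leqslant r(x,f)$. By Lemma \ref{lem-comp}(2), we have accounted for all the labels of $[v,f]$.
\end{proof}

\subsection{Choosing a scale}

Let $1/\eta\geqslant8$ be an integer. Let $K$ be a multiple of $1/\eta$ with $K\geqslant3/\eta^2$ and $(\eta K)^\eta\geqslant4e$. At \emph{level} $j$ we put
\[M=K^{2j},\qquad L=KM,\qquad N=K^2M.\]
The intervals between consecutive multiples of $M$, $L$ and $N$ are called \emph{pieces}, \emph{blocks} and \emph{windows} respectively. A block is \emph{interior} if it is at distance at least $\eta N$ from both ends of its window.

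\begin{definition}
Given a labelling, a window $[s_0,e_0]$ is \emph{regular} if the following hold.
\begin{enumerate}[label=(R\arabic*)]
\item For every $\theta$ and all multiples $x,y$ of $M$ in the window,
\[|h_\theta(y)-h_\theta(x)-(y-x)d_\theta|\leqslant M,\qquad\text{where }d_\theta=(h_\theta(e_0)-h_\theta(s_0))/N.\]
\item For every interior block $[s,e]$, at most $\eta L$ pairs of its labels are consecutive in value among the labels of $[s,e_0]$. The same holds among the labels of $[s_0,e]$.
\end{enumerate}
\end{definition}

\begin{lemma}\label{lem-regular}
Let $G\in\PP_n$. The restriction of $w(G)$ to an interior block of a regular window is $4\eta L$-good.
\end{lemma}
\begin{proof}
Let the block be $[s,e]$ and the window $[s_0,e_0]$. By symmetry it suffices to verify (G1)--(G3) for the restriction itself. Condition (G1) is Lemma \ref{lem-gap} with $f=e$.

Choose $\theta$ with $d_\theta=-\eta$. By rounding, the inequality in (R1) holds for all $x,y$ in the window with error $3M\leqslant\eta^2L$. The vertices $a$ of the block with $r(a,e)<\theta$ have distinct heights, all greater than $h_\theta(e)$ and at most $h_\theta(e)+2\eta L$. So there are at most $2\eta L$ of them. The number of labels of the block below $\theta$ is $L+h_\theta(s)-h_\theta(e)\geqslant L$. This proves (G3).

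Suppose that $s\leqslant v\leqslant e-\eta L$ and that $v$ has a neighbour $b\in[e+1,e_0]$. Then $h_\theta(b)<h_\theta(v)$, so any witness for $(v,b)$ is less than $\theta$. By Lemma \ref{lem-comp}(1), $r(v,e)\leqslant r(v,b-1)<\theta$. Hence at most $3\eta L$ vertices $v\in[s,e-1]$ have a neighbour in $[e+1,e_0]$.

Let $v$ be any other defect, with $v=c(a)$ and $r(a,e)<r(v,e)$. By Lemma \ref{lem-gap} with $f=e_0$, the label just below $r(v,e)$ among the labels of $[s,e_0]$ belongs to the block. By (R2) there are at most $\eta L$ such $v$. This proves (G2).
\end{proof}

\begin{lemma}\label{lem-scales}
Let $\varepsilon>0$. There is a finite set of levels, all as large as we please, with the following property. Let $N_*$ be the largest window length, let $n$ be large, and let $n'=N_*\lfloor n/N_*\rfloor$. Then for all but a proportion $\varepsilon^n$ of the standard labellings of length $n$, there is a level in the set at which at most a proportion $\eta$ of the windows in $[0,n']$ are irregular.
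\end{lemma}
\begin{proof}
Take a uniformly random standard labelling. The \emph{word} of a window lists, for its labels in increasing order, the pieces containing them. Regularity depends only on the word. The pieces at level $j+1$ are the windows at level $j$. So the words of all windows at all levels are independent.

For a given window, (R1) consists of at most $(2N+1)K^4$ conditions on hypergeometric variables. By Hoeffding's inequality \cite{hoeffding}, each fails with probability at most $2e^{-N/K^4}$.

For (R2), specify $\eta L$ labels of an interior block by their ranks within the block. The interval $[s,e_0]$ contains at least $\eta K$ blocks. So the probability that each specified label immediately follows another label of the block is at most $(\eta K)^{-\eta L}$. Hence (R2) fails with probability at most $2K\cdot4^L(\eta K)^{-\eta L}\leqslant2Ke^{-L}$.

At large levels, therefore, a window is irregular with probability at most $e^{-c_0N}$, where $c_0=1/2K^4$. The probability that more than a proportion $\eta$ of the windows at such a level are irregular is at most $2^{n'/N}e^{-c_0\eta n'}\leqslant e^{-c_0\eta n/2}$. By independence, it suffices to take enough levels.
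\end{proof}

\begin{proposition}\label{prop-upper}
The total weight of $\PP_n$ is at most $(n!)^2(\lambda e^F+o(1))^n$. The total weight of the $G\in\PP_n$ for which $w(G)$ is not $\delta$-typical is at most $(n!)^2(\lambda e^{F-c(\delta/2)}+o(1))^n$.
\end{proposition}
\begin{proof}
Let $\mathcal{G}$ be either of the two sets of graphs, and fix $\varepsilon>0$. There are $(2L)!/2^L=(L!)^22^Le^{o(L)}$ standard labellings of length $L$. By Propositions \ref{prop-lambda} and \ref{prop-good}, the proportion which are $4\eta L$-good is at most $(\lambda/2+o(1))^L$, where $o(1)\to0$ as $\eta\to0$ and $L\to\infty$. Choose $\eta$ small, then $K$, and then a set of large levels as in Lemma \ref{lem-scales}.

The exceptional labellings of that lemma have total weight at most $(4\varepsilon e^{|\beta|})^n(n!)^2$. For every other $G\in\mathcal{G}$, Lemma \ref{lem-regular} gives a level at which at least a proportion $1-3\eta$ of the blocks of $w(G)$ in $[0,n']$ are good. Fix this level.

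Call two standard labellings \emph{similar} if they differ by permuting labels within the blocks in $[0,n']$. In a uniformly random member of a similarity class, the relative orders on the blocks are independent and uniform. With the choices above, the proportion of a class having so many good blocks is thus at most $(\lambda/2+\varepsilon)^n$. Similar labellings have inversion numbers differing by $O(N_*n)$, so their weights differ by a factor bounded independently of $n$. The graphs assigned to this level therefore have total weight at most
\[O(1)\,(\lambda/2+\varepsilon)^n\cdot\bigl(\text{total weight of the labellings similar to some }w(G)\text{ with }G\in\mathcal{G}\bigr).\]

Such a labelling satisfies $w_i\subseteq[i-N_*,i+n+N_*]$. Add $2N_*$ to each label. Prepend $N_*$ steps carrying the $2N_*$ smallest labels in increasing order, and append $N_*$ steps carrying the $2N_*$ largest in increasing order. This is an injection into the Dellac configurations of length $n+2N_*$, and it changes weights by a bounded factor. The heights of the result differ from those of $w(G)$ by $O(N_*)$. So if $w(G)$ is not $\delta$-typical and $n$ is large, the result is not $\delta/2$-typical.

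Now apply Proposition \ref{prop-dellac}, sum over the finitely many levels, and let $\varepsilon\to0$. The constant $c(\delta/2)$ does not depend on $\varepsilon$.
\end{proof}

\section{Enumeration and limit shape}\label{sect-main}

We can now prove the theorems of the introduction. By Theorem \ref{thm-fr} and \eqref{eq-zero}, Theorems \ref{A} and \ref{B} are the case $\beta=0$ of the following.

\begin{theorem}\label{thm-main}
Let $\beta\in\mathbb{R}$, with $F$, $\alpha$ and $p$ as in Section \ref{sect-param}.
\begin{enumerate}
\item We have $\sum_{G\in\PP_n}e^{\beta|G|/n}=(n!)^2(\lambda e^F+o(1))^n$.
\item Choose $G\in\PP_n$ with probability proportional to $e^{\beta|G|/n}$. For every $\varepsilon>0$ there is $c>0$ such that, for large $n$, the following holds with probability at least $1-e^{-cn}$. For all intervals $I,J\subseteq[0,1]$, the number of edges in $nI\times nJ$ is within $\varepsilon n^2$ of $n^2\iint_{I\times J,\,x<y}p^2$. In particular, $\bigl||G|-\alpha n^2\bigr|\leqslant\varepsilon n^2$.
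\end{enumerate}
\end{theorem}
\begin{proof}
The graphs of Proposition \ref{prop-lower} each have weight $e^{\alpha\beta n+o(n)}$. This gives the lower bound in (1), and Proposition \ref{prop-upper} gives the upper bound. By (1) and Proposition \ref{prop-upper}, $w(G)$ is $\delta$-typical except with exponentially small probability. So (2) follows from Lemmas \ref{lem-density} and \ref{lem-int}.
\end{proof}

\begin{theorem}\label{thm-ranks}
The map $\beta\mapsto\alpha$ is an increasing bijection from $\mathbb{R}$ to $(0,1/2)$. If $k/n^2\to\alpha$, then
\[\#\{G\in\PP_n\mid|G|=k\}=(n!)^2\bigl(\lambda E^2e^{-2\alpha\beta}+o(1)\bigr)^n.\]
\end{theorem}
\begin{proof}
By Theorem \ref{thm-main}(1), $F$ is a limit of convex functions of $\beta$, so $\alpha=F'$ is weakly increasing. It is analytic, and its formula shows that it tends to $0$ and $1/2$ as $\beta\to-\infty$ and $\beta\to\infty$. This proves the first claim.

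Note that $E^2e^{-2\alpha\beta}=e^{F-\alpha\beta}$. The upper bound follows on dividing Theorem \ref{thm-main}(1) by $e^{\beta k/n}$. For the lower bound, let $d=\lceil n/(\log n)^2\rceil$ and $n_0=n-d$. Choose $\beta_n\to\beta$ with $\alpha(\beta_n)n_0^2=k-dn/2$. Apply Proposition \ref{prop-lower} to $n_0$ and $\beta_n$. Each graph obtained falls short of $k$ edges by $dn/2+O(n^{7/4})$, which lies between $d$ and $dn_0$. By Lemma \ref{lem-add}, we can add $d$ vertices so as to reach exactly $k$ edges. Since $(n_0!)^2=(n!)^2e^{-o(n)}$, the result follows.
\end{proof}

\subsection{Maximal green sequences}

A \emph{maximal green sequence} for the path algebra of linearly oriented $A_n$ is a sequence of left mutations of cluster-tilting objects from the projectives to the shifted projectives. Its \emph{length} is the number of mutations. By \cite[Section 5.3]{wil}, the equivalence classes of such sequences are in bijection with the triangulations of $C(n+3,3)$. Mutations correspond to tetrahedra. The non-projective indecomposable modules which occur as summands correspond to the edges $(a,b)$ with $b-a\geqslant2$ of the persistent graph. Here $(a,b)$ gives the module supported on $[a+2,b]$, the quiver being numbered so that the projectives are the indecomposables supported at $1$. Theorems \ref{thm-main} and \ref{thm-ranks} therefore give the following.

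\begin{corollary}\label{cor-green}
Linearly oriented $A_n$ has $(n!)^2(\lambda/\pi^2+o(1))^n$ equivalence classes of maximal green sequences. If $k/n^2\to\alpha\in(0,1/2)$, then $(n!)^2(\lambda E^2e^{-2\alpha\beta}+o(1))^n$ of them have length $k$.

With probability tending to one, a uniformly random class has length $(2/\pi^2+o(1))n^2$. Among the indecomposable modules with support near $[xn,yn]$, those which occur in it have density $\sin^2\frac{\pi(y-x)}{2}/\sin^2\frac{\pi(y+x)}{2}$, in the sense of Theorem \ref{B}.
\end{corollary}

\section{Computations}\label{sect-comp}

None of the proofs depends on this section. The first values of the sequence defining $\lambda$ are as follows, where $Y_L=y_L/((L-1)!)^2$.
\[\begin{array}{c|cccccc}
L&1&2&3&4&5&6\\\hline
y_L&1&1&3&19&207&3457\\
Y_L/Y_{L-1}&&1&0.750&0.704&0.681&0.668
\end{array}\]
The ratios suggest that $\lambda$ is near $0.6$, and so that the growth constant $\lambda/\pi^2$ is near $0.06$. This is only an extrapolation. We do not know whether $\lambda$ has a closed form.

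\end{document}
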